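\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{\rm Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\grp}{grp}
\DeclareMathOperator{\scan}{sc}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
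\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bu}{\bullet}

\title[A group cocycle determines the Dixmier-Douady class]{A group three-cocycle determines the Dixmier-Douady class of symplectic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maruyama represented the Dixmier-Douady class of flat symplectic fibrations with one-connected and integral fiber by an explicit group three-cocycle. We extend the formula to all connected symplectic manifolds. For every closed fiber, we then prove that the cocycle determines the Dixmier-Douady class of all fibrations, flat or not, and that the two classes have the same order. We express this order by Weinstein's action homomorphism on the Hamiltonian group, and we compute it for surfaces of genus at least six.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Mar}, Maruyama introduced a $\ZZ$-valued three-cocycle on symplectomorphism groups, modelled on the two-cocycle of Ismagilov, Losik, and Michor \cite{ILM}. We recall it. Suppose that $(X,\omega)$ is one-connected and that $[\omega]$ is represented by an integral singular cocycle $w$. For each $x\in X$, choose a path $\sigma(x)$ from a base point $x_0$ to $x$. Two symplectomorphisms $g,h$ determine a loop
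\[
 \ell(g,h)=\sigma(g(x_0))+g\sigma(h(x_0))-\sigma(gh(x_0)),
\]
which bounds a disk $\Delta(g,h)$. The cocycle is
\begin{equation}\label{eq:old}
 (f,g,h)\longmapsto\int_{\Delta(g,h)}f^*w-w .
\end{equation}
The main theorem of \cite{Mar} says that (\ref{eq:old}) represents $-\iota^*D$. Here $D$ is the universal Dixmier-Douady class, which obstructs prequantum structures on symplectic fibrations, and $\iota\colon BG^\delta\to BG$ denotes the map obtained by making a topological group $G$ discrete. An analogue in higher degrees appears in \cite{Mar2}.

This identity does not tell us how much of $D$ survives under $\iota^*$. In \cite{Mar}, the cocycle is shown to be non-trivial for $\CC P^n$, by restricting it to a compact Lie group and applying a theorem of Milnor \cite{Mil}. In this paper, we remove both hypotheses from the identity, and we prove that nothing is lost under $\iota^*$ when $X$ is closed.

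Let $(X,\omega)$ be any connected symplectic manifold of dimension $2n\geq2$, and let $\Lambda\subset\RR$ be a countable subgroup containing the periods of $\omega$. Fix a principal $\RR/\Lambda$-bundle $P\to X$ with a connection of curvature $\omega$, and let $\Symp(X,P)$ be the group of symplectomorphisms which lift to connection-preserving automorphisms of $P$ (see Subsection \ref{subsec:DD}). This is the group on which the prequantum extension, and hence $D$, is defined. It contains $\Ham(X,\omega)$, and it equals $\Symp(X,\omega)$ if $H_1(X;\ZZ)=0$.

Choose a set-theoretic section $\xi$ of $P$ and a real singular one-cochain $\alpha$ such that the parallel transport along each smooth path $\gamma$ sends $\xi(\gamma(0))$ to $\xi(\gamma(1))-\int_\gamma\alpha$. We put
\begin{equation}\label{eq:new}
 c(f,g,h)=\int_{\ell(g,h)}\alpha-f^*\alpha .
\end{equation}
In the setting of \cite{Mar}, this is the cocycle (\ref{eq:old}) (Remark \ref{rem:old}). By a \textit{$G$-fibration} we mean a bundle with fiber $X$ and structure group $G$.

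\begin{theorem}\label{thm:main}
Let $G$ be a group with $\Ham(X,\omega)\subset G\subset\Symp(X,P)$, and let $D\in H^3(BG;\Lambda)$ be the universal Dixmier-Douady class.
\begin{enumerate}[(1)]
\item The cochain $c$ is a $\Lambda$-valued cocycle, and $[c]=-\iota^*D$ in $H^3_{\grp}(G;\Lambda)$.
\end{enumerate}
Suppose moreover that $X$ is closed and $\Lambda$ is finitely generated (for instance, $\Lambda$ is the group of periods).
\begin{enumerate}[(1)]
\setcounter{enumi}{1}
\item The class $D$ is the only element of $H^3(BG;\Lambda)$ with $\iota^*D=-[c]$. The classes $[c]$ and $D$ have the same order, and this order is finite. In particular, $c$ is a coboundary if and only if every $G$-fibration over a CW complex, flat or not, has a prequantum structure.
\item For every $G$-fibration $E$ over a finite complex $B$, there is a map $f\colon B'\to B$ from a finite complex such that $f^*E$ is flat and $D(f^*E)$ has the same order as $D(E)$.
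\end{enumerate}
\end{theorem}

Part (1) is a direct computation, and the substance of the theorem lies in (2) and (3). The finiteness of the order of $D$ was proved by Savelyev and Shelukhin \cite{SS} for $\Lambda=\ZZ$ and $G=\Ham(X,\omega)$. For open $X$, both this finiteness and (3) can fail (Remark \ref{rem:open}). We do not know whether $[c]$ and $D$ always have the same order when $X$ is open and integral.

Part (2) rests on the following substitute for Milnor's theorem.

\begin{theorem}\label{thm:inj}
Let $X$ be closed, $\Lambda$ finitely generated, and $G$ as above. Then
\[
 \iota^*\colon H^k(BG;M)\to H^k_{\grp}(G;M)
\]
is injective if $k=3$ and $M$ is an abelian group with $\Hom(\QQ,M)=0$. It is injective for all $k$ if $M=\ZZ/m$ with $m\geq2$.
\end{theorem}

Thus, for $\Lambda=\ZZ$, a cup power of $[c]$ vanishes modulo $m$ exactly when the same power of $D$ does.

Let $\mathbf{A}\colon\pi_1(\Ham(X,\omega))\to\RR/\Lambda$ be Weinstein's action homomorphism \cite{Wei}. It is shown in \cite{Mar} that $\mathbf{A}$ determines the class of (\ref{eq:old}) on the Hamiltonian group. We can now say exactly when the resulting class is zero.

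\begin{corollary}\label{cor:action}
Let $X$ be closed and $\Lambda$ finitely generated. The order of $[c]$ on $\Ham(X,\omega)$ is the least $k\geq1$ such that $k\mathbf{A}$ lifts to a homomorphism $\pi_1(\Ham(X,\omega))\to\RR$.
\end{corollary}

The next result cannot in general be obtained from compact subgroups (Remark \ref{rem:finite}). It combines Theorem \ref{thm:main} with a calculation of Ebert and Randal-Williams \cite{ERW}.

\begin{theorem}\label{thm:surface}
Let $X$ be a closed surface of genus $g\geq6$ and area $d\in\ZZ_{>0}$, and let $\Lambda=\ZZ$. Then $[c]\in H^3_{\grp}(\Symp(X,P);\ZZ)$ has order $\gcd(2g-2,\,d+g-1)$.
\end{theorem}

To prove Theorem \ref{thm:inj}, we compare flat connections with sections of a bundle of germs of flat connections. For diffeomorphism groups, such a comparison is the Mather-Thurston theorem \cite{Thu}. We prove the symplectic statement that we need by cutting along hyperplanes, in the spirit of the delooping arguments of Segal \cite{Seg}, McDuff \cite{McD}, and Kupers \cite{Kup}. We also adapt two ideas which Nariman used for diffeomorphism groups. In \cite{Nar2}, he obtained a rational statement in degree three from the vanishing of a homology group of $BGL_n^+(\RR)$. In \cite{Nar1}, he used a section after $p$-completion to treat surfaces in the stable range.

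The paper is arranged as follows. Section \ref{sec:prelim} recalls the Dixmier-Douady class and prepares a homological lemma. Section \ref{sec:cocycle} treats the cocycle, and Section \ref{sec:action} bounds the order of $D$. Section \ref{sec:flat} contains the comparison just described. Theorems \ref{thm:main} and \ref{thm:inj} are completed in Section \ref{sec:main}, and Section \ref{sec:examples} is devoted to examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Prequantum extension}\label{subsec:DD}
A map to $\RR/\Lambda$ is called continuous, or smooth, if it locally lifts to a real function with that property. With this convention, Weil's construction gives a principal $\RR/\Lambda$-bundle $P\to X$ with a connection form $\theta$ of curvature $\omega$, whether or not $\Lambda$ is discrete (see \cite{Kos}, \cite{Wei}). We write the action of $\RR/\Lambda$ additively.

Let $Q$ be the automorphism group of $(P,\theta)$. Automorphisms commute with parallel transport. Hence a symplectomorphism lifts to $Q$ exactly when it preserves the holonomy of every loop, and a lift is determined by its value at one point, which can be chosen freely in the appropriate fiber. We obtain a central extension
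\[
 0\to\RR/\Lambda\to Q\to\Symp(X,P)\to1,
\]
in which continuous or smooth families lift locally. All groups of symplectomorphisms carry the $C^\infty$-topology.

Let $E$ be a $G$-fibration over a CW complex $B$. On a fine enough cover, its transition functions $g_{ij}$ have continuous lifts $\hat g_{ij}$ to $Q$. Then
\begin{equation}\label{eq:cech}
 \epsilon_{ijk}=\hat g_{ij}\hat g_{jk}\hat g_{ik}^{-1}
\end{equation}
is a \v{C}ech cocycle with values in the sheaf $C^0/\Lambda$, where $C^0$ is the sheaf of continuous real functions. The \textit{Dixmier-Douady class} $D(E)$ is its image under the connecting isomorphism $H^2(B;C^0/\Lambda)\cong H^3(B;\Lambda)$. It vanishes exactly when, after refinement, the lifts can be chosen with $\epsilon_{ijk}=0$. Such a choice is a \textit{prequantum structure}. We follow the sign convention of \cite{SS}. Taking for $B$ a CW model of $BG$, we obtain $D$.

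\subsection{Coupling forms}\label{subsec:coupling}
Suppose that $X$ is closed. Modulo $\Lambda$, the flux of a symplectic isotopy measures the change of holonomy. An isotopy from the identity to an element of $G$ therefore has its flux in the countable group $H^1(X;\Lambda)$. It follows that the path component of the identity in $G$ is $\Ham(X,\omega)$ and that $G$ has countably many path components. Thus $G$ has the weak homotopy type of a separable Fr\'echet Lie group, and $BG$ has a countable CW model. By thickening its skeleta and smoothing the bundle \cite{MW}, we find for each $k$ a smooth $G$-fibration over a connected manifold $B$ whose classifying map $B\to BG$ is $k$-connected.

Let $\pi\colon E\to B$ be a smooth $G$-fibration. A one-form on a bundle is called \textit{horizontal} if it vanishes on vectors tangent to the fibers. A $G$-connection on $E$ has a \textit{coupling form} $\tau$ \cite{GLS}. This is a closed two-form which restricts to $\omega$ on the fibers and satisfies $\pi_!\tau^{n+1}=0$, and the connection is the $\tau$-orthogonal complement of the fibers. In a local trivialization, $\tau=\omega+dA$, where the horizontal one-form $A$ is the connection form expressed by Hamiltonians of mean zero.

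\subsection{Presheaves on polytopes}
By a \textit{presheaf} we mean a presheaf on the category of compact convex polytopes $T$ and smooth maps. Manifolds and polytopes define presheaves. For a presheaf $\cX$, let $\cX_\bu$ be the simplicial set $\cX(\Delta^\bu)$. For a manifold, this is the smooth singular complex. An element of $\cX(T)$ gives a map from the contractible simplicial set $T_\bu$ to $\cX_\bu$, and a natural map $\cX(T)\to\cY(T\times[0,1])$ gives a simplicial homotopy.

We call $\cX\to\cB$ a \textit{bundle} with fiber $\cY$ if its pullback along each $b\in\cB(T)$ is isomorphic to $T\times\cY$ over $T$. In this case $\cX_\bu\to\cB_\bu$ is a simplicial fiber bundle, so its fibers are its homotopy fibers.

For a presheaf $\cH$ of abelian groups, let $h_*(\cH)$ be the homology of the chain complex $\cH(\Delta^\bu)$. The \textit{stalk} of $\cH$ at $t\in T$ is $\colim_W\cH(W)$, where $W$ runs over the polytopes which are neighborhoods of $t$ in $T$.

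\begin{lemma}\label{lem:stalk}
A map of presheaves of abelian groups which is bijective on all stalks induces an isomorphism on $h_*$.
\end{lemma}

\begin{proof}
By considering the kernel and the cokernel, it suffices to show that $h_*(\cH)=0$ if all stalks vanish. Barycentric subdivision and its chain homotopy to the identity are integral combinations of affine maps between simplices, so they act on $\cH(\Delta^\bu)$. An element of $\cH(\Delta^i)$ vanishes near every point. Hence it is killed by a high enough iterate of the subdivision.
\end{proof}

Let $\cX\to\cB$ be a map of presheaves such that $\cB(\Delta^0)$ has a single element $*$. For $b\in\cB(T)$, let $\cX_b$ be the simplicial set whose $j$-simplices are the elements of $\cX(T\times\Delta^j)$ lying over the pullback of $b$. In particular, $\cX_*$ is the fiber of $\cX_\bu\to\cB_\bu$. We call the map \textit{regular} if, for all $b\in\cB(T)$ and $t\in T$, the restriction to $t$
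\[
 \colim_W\cX_{b|W}\to\cX_*
\]
is a weak equivalence. The next lemma is a homological relative of Weiss's lemma on microfibrations \cite{Weiss}, and its proof uses Dress's construction of the Serre spectral sequence \cite{Dre}. Relative homology means the homology of the algebraic mapping cone, with any fixed coefficients.

\begin{lemma}\label{lem:regular}
Let $\cX\to\cB$ be regular, $S\to\cB_\bu$ a Kan fibration with fiber $S_*$, and $\cX_\bu\to S$ a map over $\cB_\bu$. Assume that $H_j(S_*,\cX_*)=0$ for $j<d$.
\begin{enumerate}[(1)]
\item We have $H_j(S,\cX_\bu)=0$ for $j<d$, and $H_d(S_*,\cX_*)\to H_d(S,\cX_\bu)$ is surjective.
\item Let $(S^\pm,\cX^\pm)$ be two more pairs over $\cB$ satisfying the same assumptions, with maps $(S,\cX)\to(S^\pm,\cX^\pm)$ over $\cB$. If
\[
 H_d(S_*,\cX_*)\to H_d(S^-_*,\cX^-_*)\oplus H_d(S^+_*,\cX^+_*)
\]
is bijective, then so is $H_d(S,\cX_\bu)\to H_d(S^-,\cX^-_\bu)\oplus H_d(S^+,\cX^+_\bu)$.
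\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in\cB(T)$, let $S_b$ be the simplicial set of lifts of $T_\bu\to\cB_\bu$ to $S$. There is a natural map $\cX_b\to S_b$. Consider the bisimplicial sets
\[
 \mathbf{X}_{ij}=\coprod_{b\in\cB_i}(\cX_b)_j,\qquad \mathbf{S}_{ij}=\coprod_{b\in\cB_i}(S_b)_j .
\]
Restriction to the diagonal of $\Delta^i\times\Delta^i$ gives compatible maps from their diagonals to $\cX_\bu$ and $S$. These are weak equivalences. Indeed, a contraction of $\Delta^j$ shows that $\cX_\bu=\mathbf{X}_{\bu0}\to\mathbf{X}_{\bu j}$ is a homotopy equivalence for each $j$. So $\cX_\bu$ maps to the diagonal by a weak equivalence, of which our map is a left inverse. The same argument applies to $\mathbf{S}$ after restricting the lifts from $(\Delta^i)_\bu$ to the standard simplicial simplex, and this restriction is a trivial fibration for each $b$.

Put $\cH_j(T)=\bigoplus_{b\in\cB(T)}H_j(S_b,\cX_b)$. The bisimplicial sets give a natural spectral sequence
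\[
 E^2_{ij}=h_i(\cH_j)\Longrightarrow H_{i+j}(S,\cX_\bu).
\]
Restriction to a point is a trivial fibration $S_b\to S_*$. By regularity, a stalk of $\cH_j$ is therefore a direct sum of copies of $H_j(S_*,\cX_*)$, one for each germ of an element of $\cB$. By Lemma \ref{lem:stalk}, the rows $j<d$ vanish, and $H_d(S,\cX_\bu)=h_0(\cH_d)$. The last group is a quotient of $\cH_d(\Delta^0)=H_d(S_*,\cX_*)$, which proves (1). For (2), apply Lemma \ref{lem:stalk} to $\cH_d\to\cH_d^-\oplus\cH_d^+$.
\end{proof}

\section{The group three-cocycle}\label{sec:cocycle}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Define a real group two-cochain by
\[
 a(g,h)=\int_{\sigma(h(x_0))}g^*\alpha-\alpha .
\]
Its coboundary is
\[
 \delta a(f,g,h)=\int_{\sigma(h(x_0))}(g^*\alpha-g^*f^*\alpha)+\int_{\sigma(gh(x_0))-\sigma(g(x_0))}(f^*\alpha-\alpha)=c(f,g,h).
\]
For $g\in G$, let $\hat g\in Q$ be the lift which sends $\xi(x_0)$ to $\xi(g(x_0))$. Comparing the parallel transports along $\sigma(x)$ and $g\sigma(x)$, we find
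\[
 \hat g(\xi(x))=\xi(g(x))-\int_{\sigma(x)}(g^*\alpha-\alpha).
\]
For $x=h(x_0)$, this gives $\hat g\,\hat h\,(\widehat{gh})^{-1}=-a(g,h)$ modulo $\Lambda$. Hence $a$ is a cocycle modulo $\Lambda$, and $c=\delta a$ is a cocycle with values in $\Lambda$.

The universal flat fibration over $BG^\delta$ has locally constant transition functions $g_{ij}$. With the lifts just chosen, the cocycle (\ref{eq:cech}) is the reduction of the real cochain $-a(g_{ij},g_{jk})$. Therefore $\iota^*D$ is represented by $-c(g_{ij},g_{jk},g_{kl})$. This is the \v{C}ech cocycle which corresponds to the group cocycle $-c$.
\end{proof}

\begin{remark}\label{rem:old}
Let $X$ be one-connected and $\Lambda=\ZZ$, and regard $\omega$ as a singular cocycle. An integral cocycle representing $[\omega]$ has the form $w=\omega-\delta\alpha$. On loops, $-\alpha$ is then the holonomy modulo $\ZZ$, so $\alpha$ belongs to some section $\xi$. Since $f^*w-w=\delta(\alpha-f^*\alpha)$, the cocycles (\ref{eq:old}) and (\ref{eq:new}) coincide.
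\end{remark}

\section{The action homomorphism and the coupling form}\label{sec:action}

From here until Remark \ref{rem:open}, $X$ is closed and $\Lambda$ is finitely generated. Let $\Lambda'\subset\RR$ be the finitely generated group spanned by $\Lambda$ and the numbers
\[
 \frac{\lambda_0\lambda_1\cdots\lambda_n}{(n+1)\int_X\omega^n}\qquad(\lambda_i\in\Lambda).
\]
We write $\mathbf{d}$ for the connecting homomorphism of $0\to\Lambda\to\RR\to\RR/\Lambda\to0$.

\begin{lemma}\label{lem:periods}
Let $\pi\colon E\to B$ be a smooth $G$-fibration with coupling form $\tau$.
\begin{enumerate}[(1)]
\item There is $e\in H^2(B;\RR/\Lambda)$ such that $D(E)=\mathbf{d}e$ and $\pi^*e=\pm[\tau]$ modulo $\Lambda$, with a universal sign.
\item The periods of $\tau$ lie in $\Lambda'$.
\item The class $D(E)$ is killed by the exponent of the torsion subgroup of $\Lambda'/\Lambda$.
\end{enumerate}
\end{lemma}

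\begin{proof}
Trivialize $E$ over a good cover $\{U_i\}$, and write $\tau=\omega+dA_i$. The connection $\theta_i=\theta+A_i$ on $U_i\times P$ has curvature $\tau$. For smooth lifts $\hat g_{ij}$, the form $\hat g_{ij}^*\theta_i-\theta_j$ is closed and horizontal, so it is the differential of a function on $U_i\cap U_j$. Changing the lifts by these functions, we may assume that $\hat g_{ij}^*\theta_i=\theta_j$. Then the $\epsilon_{ijk}$ are constant, and they define a class $e$ with $D(E)=\mathbf{d}e$.

Pull everything back along a smooth map from a closed oriented surface $\Sigma$ to $B$. Since $H^3(\Sigma;\Lambda)=0$, after refinement $\epsilon_{ijk}$ lifts to a real cocycle $r_{ijk}$. Choose functions $h_{ij}$ and one-forms $\eta_i$ on the open sets of $\Sigma$ with
\[
 r_{ijk}=h_{ij}+h_{jk}-h_{ik},\qquad dh_{ij}=\eta_i-\eta_j .
\]
The forms $d\eta_i$ define a two-form $\rho$ with $\int_\Sigma\rho=\pm e[\Sigma]$ modulo $\Lambda$. The lifts $\hat g_{ij}-h_{ij}$ and the connections $\theta_i+\eta_i$ define a principal $\RR/\Lambda$-bundle on the total space $E_\Sigma$, with curvature $\tau+\pi^*\rho$. Hence $\tau+\pi^*\rho$ has its periods in $\Lambda$, and
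\[
 (n+1)\int_X\omega^n\cdot\int_\Sigma\rho=\int_{E_\Sigma}(\tau+\pi^*\rho)^{n+1}
\]
is a sum of products of $n+1$ elements of $\Lambda$. Thus $\int_\Sigma\rho\in\Lambda'$.

Every class in $H_2(E;\ZZ)$ is represented by a map $\Sigma\to E$, that is, by a section of some $E_\Sigma$. The integral of $\tau$ over this section is $-\int_\Sigma\rho$ modulo $\Lambda$. This completes (1) and proves (2).

We have also shown that $e\in\Hom(H_2(B;\ZZ),\RR/\Lambda)$ takes values in $\Lambda'/\Lambda$. If $k$ is the exponent in (3), then $k\cdot(\Lambda'/\Lambda)$ is free. So $ke$ lifts to $\RR$, and $kD(E)=0$.
\end{proof}

\begin{remark}\label{rem:action}
For the fibration over $S^2$ clutched by a Hamiltonian loop $\gamma$, the integral of $\tau$ over a section is the action $\mathbf{A}(\gamma)$ modulo $\Lambda$, up to a sign convention (see \cite{Pol}). Hence $e[S^2]=\pm\mathbf{A}(\gamma)$.
\end{remark}

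\section{Flat connections and their germs}\label{sec:flat}

\subsection{Flat forms}
Consider a bundle with $2n$-dimensional fibers and a closed two-form $\tau$ which is symplectic on the fibers. We call a horizontal one-form $A$ \textit{flat} if $(\tau+dA)^{n+1}=0$. In this case the connection defined by $\tau+dA$ is the kernel of this form. On a product $T\times X$ we use $\tau=\omega$ unless we say otherwise.

\begin{lemma}\label{lem:radial}
Let $E\to T$ be a bundle over a polytope, with a closed two-form $\tau$ which is symplectic on the fibers. Suppose that the fiber over $t_0$ is $(X,\omega)$. Let $\phi\colon T\times X\to E$ be the parallel transport along the segments starting at $t_0$. Then $\phi^*\tau=\omega+d\kappa$ for a horizontal one-form $\kappa$, which vanishes at $(t,x)$ if $\tau^{n+1}=0$ along $\phi([t_0,t]\times\{x\})$.
\end{lemma}

\begin{proof}
Put $\Phi(s,t,x)=\phi(t_0+s(t-t_0),x)$ and $\kappa=\int_0^1 i_{\partial_s}\Phi^*\tau\,ds$. The homotopy formula gives $\phi^*\tau-\omega=d\kappa$. The vector $\partial_s\Phi$ is $\tau$-orthogonal to the fibers, so $\kappa$ is horizontal. Where $\tau^{n+1}=0$, this vector lies in the kernel of $\tau$.
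\end{proof}

For compact sets $L\subset K\subset X$, let $\cF(K,L)(T)$ be the set of germs along $T\times K$ of flat forms on $T\times X$ which vanish near $T\times L$. This defines a presheaf with a single vertex. We put $\cF(K)=\cF(K,\emptyset)$.

\begin{lemma}\label{lem:restriction}
For compact sets $L\subset L'\subset K$, the restriction $\cF(K,L)\to\cF(L',L)$ is regular, with fiber $\cF(K,L')_\bu$.
\end{lemma}

\begin{proof}
Let $b\in\cF(L',L)(T)$ and $t_0\in T$. A $j$-simplex of the colimit in the definition of regularity is a germ of a flat form on $T\times\Delta^j\times X$ along $\{t_0\}\times\Delta^j\times K$ which agrees with $b$ near $\{t_0\}\times\Delta^j\times L'$. If $b=0$, the linear contraction of $T$ to $t_0$ deforms this simplicial set to $\cF(K,L')_\bu$.

We reduce the general case to this one. Represent $b$ by a flat form on $T\times U$, and choose a function $\chi$ supported in $U$ and equal to $1$ near $L'$. Apply Lemma \ref{lem:radial} to $\omega+d(\chi b)$ on $T\times X$, and put $\psi=\phi^{-1}$ and $A_0=\chi b-\psi^*\kappa$. Then $\psi^*\omega=\omega+dA_0$. Moreover, $\psi$ is the identity over $t_0$, and $A_0=b$ near $\{t_0\}\times L'$. Since
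\[
 \omega+d(A_0+\psi^*A)=\psi^*(\omega+dA),
\]
the map $A\mapsto A_0+\psi^*A$ is an isomorphism from the colimit for $0$ to the colimit for $b$. It commutes with restriction to $t_0$.
\end{proof}

A \textit{$k$-box} is a product $K=\prod_{i=1}^{2n}[a_i,b_i]$ in a Darboux chart, with exactly $k$ non-degenerate factors. We write $\partial K$ for the union of its proper faces and call $K^\circ=K\setminus\partial K$ an \textit{open $k$-box}.

\begin{lemma}\label{lem:translation}
Let $K$ be a $k$-box.
\begin{enumerate}[(1)]
\item Let $C$ and $C+v$ be $k$-boxes in $K^\circ$ which differ by a translation. Then $\cF(K,K\setminus C^\circ)_\bu$ and $\cF(K,K\setminus(C+v)^\circ)_\bu$ have the same image in the homology of $\cF(K,\partial K)_\bu$.
\item If $k<2n$, then $\cF(K,\partial K)_\bu$ is one-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Theta(t,s,x)=(t,x-sv)$ for $s\in[0,1]$, and $\mu(x)=\omega(v,x)$. Then $\Theta^*\omega=\omega+d(\mu\,ds)$.

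(1) Choose a cut-off function $\chi$ in the chart, equal to $1$ near $\bigcup_s(C+sv)$ and to $0$ near $\partial K$. For $A\in\cF(K,K\setminus C^\circ)(T)$, consider the germ
\begin{equation}\label{eq:slide}
 \chi\mu\,ds+\Theta^*A
\end{equation}
along $T\times[0,1]\times K$, where $\Theta^*A$ is extended by zero. Near the points with $x\in C+sv$, it is flat because its two-form is $\Theta^*(\omega+dA)$. Elsewhere it equals $\chi\mu\,ds$, which is flat because it comes from the $(2n+1)$-manifold $[0,1]\times X$. So (\ref{eq:slide}) is a homotopy in $\cF(K,\partial K)$, natural in $A$, from $A$ to its translate.

(2) There is only one vertex, so it suffices to contract each one-simplex $A$. Its germ vanishes at the points of $K$ outside some compact set $C\subset K^\circ$. Take a short vector $v$ which is not parallel to $K$. There is a compact neighborhood $N$ of $C$ in $X$ such that $N+sv$ lies in the chart and misses $\partial K$ for all $s\in[0,1]$, and $N+v$ misses $K$. Every horizontal form on $\Delta^1\times X$ is flat, so we may represent $A$ by a form supported in $\Delta^1\times N$. Take $\chi$ equal to $1$ near $\bigcup_s(N+sv)$ and to $0$ near $\partial K$. Then (\ref{eq:slide}) is a free homotopy from the loop $A$ to the constant loop.
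\end{proof}

\subsection{Comparison with sections}
Let $\cE_X(T)$ be the set of pairs $(u,A)$, where $u\colon T\to X$ is smooth and $A$ is a germ of a flat form on $T\times X$ along the graph of $u$. The fiber of $\cE_X\to X$ over $x$ is $\cF(\{x\})$.

In this subsection, homology has coefficients in $\ZZ$ or in $\ZZ/p$. We fix a Kan fibration $Y\to X_\bu$ and a map $(\cE_X)_\bu\to Y$ over $X_\bu$, and we assume that $\cF(\{x\})_\bu\to Y_x$ is a homology equivalence for every $x\in X$.

For open $U\subset X$, let $\Psi(U)$ be the Kan complex of sections of $Y$ over $U_\bu$. The zero form gives a base section. For compact $K$, put $\Psi(K)=\colim_{U\supset K}\Psi(U)$. The restriction $\Psi(K)\to\Psi(L)$ is a filtered colimit of Kan fibrations, hence a Kan fibration. Let $\Psi(K,L)$ be its fiber over the base section. By taking germs, a flat form on $T\times U$ gives a map $T_\bu\times U_\bu\to(\cE_X)_\bu$. So there are natural maps
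\[
 \scan\colon\cF(K,L)_\bu\to\Psi(K,L).
\]
We denote their relative homology groups by $R_j(K,L)$.

The map
\begin{equation}\label{eq:MV}
 \Psi(K_1\cup K_2)\to\Psi(K_1)\times_{\Psi(K_1\cap K_2)}\Psi(K_2)
\end{equation}
is a trivial fibration, because $(U_1)_\bu\cup(U_2)_\bu\subset(U_1\cup U_2)_\bu$ is a weak equivalence for open sets $U_1,U_2$. The corresponding map for $\cF$ is an isomorphism. In particular, restriction from $(K,L)$ to $(K',K'\cap L)$ is a weak equivalence on both sides if $K=K'\cup L$. We refer to this as \textit{excision}.

Up to weak equivalence, the map $\scan$ therefore depends only on the locally closed set $Z=K\setminus L$. We call $Z$ \textit{good} if $R_*(K,L)=0$, and \textit{very good} if moreover $\Psi(K,L)$ is one-connected. By (\ref{eq:MV}), finite topological sums of such sets give products on both sides, so they preserve goodness. If $Z$ is an increasing union of open subsets $K\setminus L_i$, then both sides are the colimits of those for $(K,L_i)$. So such unions preserve both properties. For a $k$-box $K$, the fibration $Y$ is fiber homotopically trivial near $K$, and hence $\Psi(K,\partial K)\simeq\Omega^kY_x$.

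\begin{proposition}\label{prop:comparison}
Suppose that the fibers of $Y$ are $r$-connected. Then all open boxes of dimension at most $r$ are good. If $r=2n$, then $\scan\colon\cF(X)_\bu\to\Psi(X)$ is a homology equivalence.
\end{proposition}

\begin{proof}
\textit{Step 1: cutting.}
Let $L\subset L'\subset K$, and suppose that $L'\setminus L$ is very good. Let $S$ be the pullback of the fibration $\Psi(K,L)\to\Psi(L',L)$ to $\cF(L',L)_\bu$. Since $\Psi(L',L)$ is one-connected, the Serre spectral sequence shows that $S\to\Psi(K,L)$ is a homology equivalence. Hence $R_*(K,L)=H_*(S,\cF(K,L)_\bu)$. By Lemma \ref{lem:restriction}, we can apply Lemma \ref{lem:regular} to this pair, and the relative homology of its fibers is $R_*(K,L')$. In particular, if $K\setminus L'$ is good, or very good, then so is $K\setminus L$.

\textit{Step 2: boxes.}
We use induction on the dimension $k\leq r$. Points are good by assumption. Let $k\geq1$. Since $\Omega^kY_x$ is connected, $R_0(K,\partial K)=0$ for all $k$-boxes. Let $d\geq1$, and suppose that $R_j(K,\partial K)=0$ for all $j<d$ and all $k$-boxes. We prove the same for $j=d$.

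Cut a $k$-box $K$ into two halves $K^-$ and $K^+$ which differ by a translation. Put
\[
 L=\partial K,\qquad L^\pm=L\cup K^\pm,\qquad L'=L^-\cap L^+ .
\]
Then $L'\setminus L$ is an open $(k-1)$-box. It is very good, by induction and because $\Omega^{k-1}Y_x$ is one-connected. So Step 1 applies to the three pairs $(K,L)$ and $(L^\pm,L)$ over $(L',L)$.

By (\ref{eq:MV}), the map $\scan$ for $(K,L')$ is equivalent to the product of those for $(L^\pm,L')$. The sets $L^\pm\setminus L'$ are open $k$-boxes, and all the spaces involved are connected. The K\"unneth formula gives $R_j(K,L')=0$ for $j<d$ and
\begin{equation}\label{eq:kunneth}
 R_d(K,L')\xrightarrow{\ \cong\ }R_d(L^-,L')\oplus R_d(L^+,L').
\end{equation}
By Lemma \ref{lem:regular}, the map $R_d(K,L')\to R_d(K,L)$ is surjective, and
\begin{equation}\label{eq:split}
 R_d(K,L)\xrightarrow{\ \cong\ }R_d(L^-,L)\oplus R_d(L^+,L).
\end{equation}
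Let $I^\pm\subset R_d(K,L)$ be the image of $R_d(K,L^\pm)$. By excision, $R_d(K,L^\pm)$ maps isomorphically onto the summand $R_d(L^\mp,L')$ of (\ref{eq:kunneth}). Hence $I^-+I^+=R_d(K,L)$. Since $I^\pm$ maps to zero in $R_d(L^\pm,L)$, (\ref{eq:split}) gives $I^-\cap I^+=0$. It now suffices to prove that $I^-=I^+$.

The inclusions $L\subset L^\pm$ are homotopy equivalences of polyhedra, so the maps $\Psi(K,L^\pm)\to\Psi(K,L)$ are weak equivalences. This has two consequences. First, the image of $H_d(\Psi(K,L))$ in $R_d(K,L)$ lies in $I^-\cap I^+=0$. Thus the boundary map
\[
 \partial\colon R_d(K,L)\to H_{d-1}(\cF(K,L)_\bu)
\]
is injective. Second, $\partial I^\pm=J^\pm\cap\ker(\scan_*)$, where $J^\pm$ is the image of $H_{d-1}(\cF(K,L^\pm)_\bu)$. A cycle in $\cF(K,L^\pm)_\bu$ is supported in a smaller box inside the open half $K\setminus L^\pm$, and this box can be translated into the other half. So $J^-=J^+$ by Lemma \ref{lem:translation} (1). Therefore $I^-=I^+$, and $R_d(K,L)=0$.

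\textit{Step 3: the whole manifold.}
Let $r=2n$. Then all open boxes are good, and those of dimension less than $2n$ are very good. Let $U$ be a relatively open subset of a $k$-box $K$. It is an increasing union of complements of subcomplexes of the dyadic subdivisions of $K$. From such a complement, remove the open cells of dimension less than $2n$ one at a time, in order of increasing dimension. Each is closed in the set from which it is removed, and what remains is a topological sum of open $2n$-boxes, possibly empty. By Step 1, $U$ is good, and it is very good if $k<2n$.

Finally, cover $X$ by the interiors of finitely many $2n$-boxes $K_i$. Remove their facets from $X$ one at a time. Each time we remove a relatively open subset of a $(2n-1)$-box, which is very good. The remainder $X\setminus\bigcup\partial K_i$ is a finite topological sum of open subsets of the $K_i$, so it is good. By Step 1, $X$ is good.
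\end{proof}

\section{The Dixmier-Douady class of flat fibrations}\label{sec:main}

Fix a smooth $G$-fibration $\pi\colon E\to B$ over a connected manifold, with a coupling form $\tau$. We define two presheaves.
\begin{itemize}
\item $\cC(T)$ is the set of pairs $(b,A)$, where $b\colon T\to B$ is smooth and $A$ is a flat form on $(b^*E,\tau)$.
\item $\cE(T)$ is the set of pairs $(u,A)$, where $u\colon T\to E$ is smooth and $A$ is a germ of a flat form on $((\pi u)^*E,\tau)$ along the section $u$.
\end{itemize}
The restriction of $\cE\to E$ to a fiber of $\pi$ is $\cE_X\to X$. By Lemma \ref{lem:radial}, the projection $q\colon\cC\to B$ is a bundle with fiber $\cF(X)$.

For $(b,A)\in\cC(T)$, the form $\tau+dA$ defines a $G$-connection, since it differs from the given one by Hamiltonian vector fields. This connection is flat by Lemma \ref{lem:radial}. The parallel sections of the principal bundle over the simplices of $\cC_\bu$ form a principal $G^\delta$-bundle. Hence \textit{the pullback of $E$ to $|\cC_\bu|$ is flat}. We shall prove that $q^*$ is injective with the coefficients of Theorem \ref{thm:inj}.

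\subsection{A universal bundle of germs}
Let $\cU(T)$ be the set of pairs $(V,\beta)$, where $V\subset T\times\CC^N\subset T\times\CC^\infty$ is a smooth complex subbundle of rank $n$, for some $N$, and $\beta$ is a closed two-form on $T$. By de Rham's theorem,
\[
 \cU_\bu\simeq BU(n)\times K(\RR,2).
\]
Let $\lambda_V$ be the pullback to $V$ of the form $\frac12\sum(x_idy_i-y_idx_i)$ on $\CC^N$, and write $\lambda_0$ for the corresponding form on $\CC^n$. Let $\cU^\flat(T)$ be the set of triples $(V,\beta,A)$, where $A$ is a germ along the zero section of a flat form on $(V,d\lambda_V+\beta)$. We put $F=\cF(\{x\})_\bu$. By Darboux's theorem, this does not depend on $x\in X$ up to isomorphism.

\begin{lemma}\label{lem:universal}
The map $\cU^\flat\to\cU$ is a bundle with fiber $\cF(\{x\})$. The map $\cE\to E$ is its pullback along a map $\nu\colon E\to\cU$ which classifies the vertical tangent bundle and $[\tau]$.
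\end{lemma}

\begin{proof}
Given $(V,\beta)\in\cU(T)$, choose a unitary trivialization of $V$ and a primitive $\eta$ of $\beta$. The form $\lambda_V-\lambda_0+\eta$ is horizontal. Adding it to $A$ identifies flat germs on $V$ with flat germs on $(T\times\CC^n,d\lambda_0)$. This proves the first claim.

Give the vertical tangent bundle $V\to E$ a compatible complex structure, embed it unitarily in some $E\times\CC^N$, and put $\nu=(V,\tau)$. By Darboux's theorem with parameters, there is a smooth map $\varepsilon$ from a neighborhood of the zero section of $V$ to $E$ whose restriction to each $V_z$ is a symplectic chart, centered at $z$, of the fiber through $z$. The closed form $\varepsilon^*\tau-d\lambda_V-\mathrm{pr}^*\tau$ restricts to zero on the fibers of $\mathrm{pr}\colon V\to E$ and on the zero section. The fiberwise radial homotopy therefore gives it a horizontal primitive $\kappa$ near the zero section. Now $A\mapsto\kappa+\varepsilon^*A$ is an isomorphism $\cE\to\nu^*\cU^\flat$.
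\end{proof}

\begin{lemma}\label{lem:F}
The simplicial set $F$ is $2n$-connected, and $\pi_{2n+1}(F)\cong\RR$.
\end{lemma}

\begin{proof}
Replace $\cU^\flat_\bu\to\cU_\bu$ by a Kan fibration, and let $Y$ be its pullback to $X_\bu$. By Lemma \ref{lem:universal}, the map $(\cE_X)_\bu\to Y$ is a weak equivalence on the fibers. By Lemma \ref{lem:translation} (2), $F$ is one-connected. Suppose that it is $r$-connected with $1\leq r<2n$, and let $K$ be an $r$-box. Proposition \ref{prop:comparison} and Lemma \ref{lem:translation} (2) give
\[
 \pi_{r+1}(F)\cong H_1(\Omega^rF;\ZZ)\cong H_1(\cF(K,\partial K)_\bu;\ZZ)=0 .
\]
So $F$ is $2n$-connected.

Since $\cU_\bu$ is one-connected, the homotopy groups of the fibers of $Y$ form constant local systems. By obstruction theory, $\pi_1(\Psi(X))\cong H^{2n}(X;\pi_{2n+1}(F))\cong\pi_{2n+1}(F)$. By Proposition \ref{prop:comparison}, this group is $H_1(\cF(X)_\bu;\ZZ)$.

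A flat form on $\Delta^i\times X$ amounts to two independent data. One is its parallel transport, a smooth map $\Delta^i\to\Ham(X,\omega)$ up to right translation. The other is its mean value over $X$, a closed one-form on $\Delta^i$. Hence $\pi_1(\cF(X)_\bu)\cong\widetilde{\Ham}(X,\omega)\times\RR$. The universal cover $\widetilde{\Ham}(X,\omega)$ is perfect for closed $X$ by Banyaga's theorem \cite{Ban}, so the abelianization is $\RR$.
\end{proof}

For a Kan fibration $Y\to E_\bu$, let $\pi_*Y\to B_\bu$ be the simplicial set of fiberwise sections. An $i$-simplex over $b$ is a lift to $Y$ of $\Delta[i]\times_{B_\bu}E_\bu\to E_\bu$. The source of this map is isomorphic to $\Delta[i]\times X_\bu$, so $\pi_*Y\to B_\bu$ is a Kan fibration with fiber $\Psi(X)$.

\begin{lemma}\label{lem:family}
Suppose that the fibers of $Y$ are $2n$-connected. Let $\cE_\bu\to Y$ be a map over $E_\bu$ which is a homology equivalence on the fibers, with coefficients in $\ZZ$ or in $\ZZ/p$. Then there is a map $\cC_\bu\to\pi_*Y$ over $B_\bu$ which is a homology equivalence with the same coefficients.
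\end{lemma}

\begin{proof}
Taking germs gives a map $\cC_\bu\times_{B_\bu}E_\bu\to\cE_\bu\to Y$, and we take its adjoint. On the fibers over $B_\bu$, it is $\scan\colon\cF(X)_\bu\to\Psi(X)$. The claim follows from Proposition \ref{prop:comparison} and the Serre spectral sequence.
\end{proof}

\subsection{Degree three}

\begin{proposition}\label{prop:three}
If $\Hom(\QQ,M)=0$, then $q^*\colon H^3(B;M)\to H^3(\cC_\bu;M)$ is injective.
\end{proposition}

\begin{proof}
Cohomology has coefficients in $M$ in this proof. Note that no rational vector space has a non-zero homomorphism to $M$. Replace $\cU^\flat_\bu\to\cU_\bu$ by a Kan fibration, and let $Y\to E_\bu$ be its pullback along $\nu$. By Lemma \ref{lem:family}, we may replace $\cC_\bu$ by $\pi_*Y$. The fiber $\Psi(X)$ is connected with fundamental group $\RR$, so $H^1(\Psi(X))=0$. By the Serre spectral sequence, it suffices to show that
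\begin{equation}\label{eq:onto}
 H^2(\pi_*Y)\to H^2(\Psi(X))\quad\text{is surjective.}
\end{equation}
Let $K\subset X$ be a $2n$-box. It gives a fibration
\[
 \Omega^{2n}F\simeq\Psi(X,X\setminus K^\circ)\to\Psi(X)\to\Psi(X\setminus K^\circ).
\]
We make three claims.

(a) \textit{The restriction $H^2(\Psi(X))\to H^2(\Omega^{2n}F)$ is injective.}
The space $X\setminus K^\circ$ has the homotopy type of a complex of dimension at most $2n-1$. By Lemma \ref{lem:F}, the base $\Psi(X\setminus K^\circ)$ is one-connected, and its second homotopy group is $H^{2n-1}(X\setminus K^\circ;\RR)$. So $H^2$ of the base vanishes. Since $H^1(\Omega^{2n}F)=0$ as well, the claim follows.

(b) \textit{The cohomology suspension $H^{2n+2}(F)\to H^2(\Omega^{2n}F)$ is bijective.}
The homology suspension $H_1(\Omega^{2n}F;\ZZ)\to H_{2n+1}(F;\ZZ)$ is bijective. In the next degree, the composite
\[
 \pi_{2n+2}(F)=\pi_2(\Omega^{2n}F)\to H_2(\Omega^{2n}F;\ZZ)\to H_{2n+2}(F;\ZZ)
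\]
is the Hurewicz map. It is bijective by Whitehead's exact sequence, because $2n+1\geq3$ and $\pi_{2n+1}(F)\otimes\ZZ/2=0$. By Hopf's theorem, the cokernel of the first arrow is the second homology of the discrete group $\RR$, which is the rational vector space $\bigwedge^2_\QQ\RR$. So the second arrow becomes bijective after applying $\Hom(-,M)$. The claim follows from the universal coefficient theorem.

(c) \textit{Every $y\in H^{2n+2}(F)$ extends to a class $\tilde y\in H^{2n+2}(Y)$.}
By Lemma \ref{lem:periods} (2), the map $\nu$ factors up to homotopy through $BU(n)\times K(\Lambda',2)$. It suffices to extend $y$ over the pullback of the fibration to this one-connected space. The reduced cohomology of $F$ vanishes in degrees at most $2n+1$, so the only obstruction is the transgression of $y$ in $H^{2n+3}(BU(n)\times K(\Lambda',2))$. This group is zero, because $\Lambda'$ is free of finite rank and the space has a model with only even-dimensional cells.

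For $y\in H^{2n+2}(F)$, pull $\tilde y$ back by the evaluation map $\pi_*Y\times_{B_\bu}E_\bu\to Y$, and integrate along the closed oriented fiber $X$. We obtain a class $z_y\in H^2(\pi_*Y)$. Let us compute its restriction to $\Omega^{2n}F$. Over $X$, the class $\tilde y$ lifts to a class relative to the base section, since $H^{2n+2}(X)=0$. The evaluation map sends $\Omega^{2n}F\times(X\setminus K^\circ)$ into the base section. By excision, the integral can therefore be taken over $(K,\partial K)$, where the fibration is trivial. Thus $z_y$ restricts to the suspension of $y$, up to sign.

Now let $z\in H^2(\Psi(X))$. By (b), some $z_y$ has the same restriction to $\Omega^{2n}F$ as $z$. By (a), this $z_y$ restricts to $z$. This proves (\ref{eq:onto}).
\end{proof}

\subsection{Finite coefficients}
We use the following theorem of Jackowski, McClure, and Oliver \cite[Section 1]{JMO}. For a compact Lie group $H$ and a prime $p$, let $\mathcal{R}_p(H)$ be the category of orbits $H/\Pi$ with $\Pi$ a $p$-stubborn subgroup. The identity component of each such $\Pi$ is a torus, the morphism sets of $\mathcal{R}_p(H)$ are finite, and
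\[
 \operatorname*{hocolim}_{H/\Pi\in\mathcal{R}_p(H)}EH\times_H(H/\Pi)\to BH
\]
is a mod $p$ homology equivalence.

\begin{proposition}\label{prop:finite}
The map $q^*\colon H^*(B;\ZZ/m)\to H^*(\cC_\bu;\ZZ/m)$ is injective.
\end{proposition}

\begin{proof}
We may assume that $m$ is a power of a prime $p$. Put $H=U(n)$, and let $Z\to BH^\delta$ be the homotopy colimit over $\mathcal{R}_p(H)$ of the spaces $EH^\delta\times_{H^\delta}(H/\Pi)^\delta\simeq B\Pi^\delta$. The map $B\Pi^\delta\to B\Pi$ is a mod $p$ equivalence, because the identity component of $\Pi$ is solvable \cite{Mil}. Hence the composite $Z\to BH^\delta\to BH$ is a mod $p$ equivalence.

A smooth family of unitary $n$-frames in $\CC^\infty$ gives a trivialized subbundle $V$, and hence an element $(V,0,\lambda_0-\lambda_V)$ of $\cU^\flat$. This element is unchanged by a constant change of frame. The simplicial set of frames is contractible, and $H^\delta$ acts freely on it. So we obtain a map $BH^\delta\to\cU^\flat_\bu$ over $BH$. Since $K(\RR,2)$ is mod $p$ acyclic, the composite $Z\to\cU^\flat_\bu\to\cU_\bu$ is a mod $p$ equivalence.

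Apply the Bousfield-Kan $p$-completion \cite{BK}, and replace $(\cU^\flat_\bu)^\wedge_p\to(\cU_\bu)^\wedge_p$ by a Kan fibration. This fibration has a section, because completion turns mod $p$ equivalences into weak equivalences. Since $\cU_\bu$ is one-connected and $F$ is connected, its fiber is $F^\wedge_p$ by the fiber lemma \cite[II.5.1]{BK}. Since $F$ is $2n$-connected, so is $F^\wedge_p$, and $F\to F^\wedge_p$ is a mod $p$ equivalence.

Let $Y$ be the pullback of this fibration to $E_\bu$. Then $\pi_*Y\to B_\bu$ has a section, and $\cC_\bu\to\pi_*Y$ is a mod $p$ equivalence by Lemma \ref{lem:family}. The proposition follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Choose $E\to B$ as in Subsection \ref{subsec:coupling}, with $B\to BG$ being $(k+1)$-connected. By Propositions \ref{prop:three} and \ref{prop:finite}, the composite $|\cC_\bu|\to B\to BG$ is injective on $H^k(-;M)$. It classifies a flat fibration, so it factors through $\iota$ up to homotopy.
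\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2) and (3)]
Theorem \ref{thm:inj} applies to $k=3$ and $M=\Lambda$. Together with part (1), it gives the uniqueness of $D$ and the equality of the orders. The order is finite by Lemma \ref{lem:periods} (3), applied to a $4$-connected map $B\to BG$. This proves (2).

For (3), we may assume that $B$ is connected, and we replace it by a homotopy equivalent manifold. Let $m\geq2$ annihilate the torsion subgroup of the finitely generated group $H^3(B;\Lambda)$. No non-zero torsion element is divisible by $m$. Hence the torsion subgroup injects into $H^3(B;\Lambda/m\Lambda)$, and $\Lambda/m\Lambda$ is a sum of copies of $\ZZ/m$.

For any space, $H^3(-;\ZZ/m)=\Hom(H_3(-;\ZZ/m),\ZZ/m)$. By Proposition \ref{prop:three}, the group $H_3(\cC_\bu;\ZZ/m)$ therefore maps onto the finite group $H_3(B;\ZZ/m)$. So does $H_3(B';\ZZ/m)$ for some finite subcomplex $B'\subset|\cC_\bu|$. The projection $f\colon B'\to B$ is then injective on $H^3(B;\ZZ/m)$, and hence on the torsion subgroup of $H^3(B;\Lambda)$. This subgroup contains $D(E)$, and $f^*E$ is flat.
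\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:action}]
Let $G=\Ham(X,\omega)$, and let $B\to BG$ be $4$-connected. Then $B$ is one-connected and $H_2(B;\ZZ)=\pi_1(G)$. By Lemma \ref{lem:periods} and Remark \ref{rem:action}, we have $D=\pm\mathbf{d}\mathbf{A}$, where $\mathbf{A}$ is regarded as an element of $H^2(B;\RR/\Lambda)$. Hence $kD=0$ exactly when $k\mathbf{A}$ lifts to $H^2(B;\RR)=\Hom(\pi_1(G),\RR)$. Now apply Theorem \ref{thm:main} (2).
\end{proof}

\section{Examples}\label{sec:examples}

Let $\mathcal{S}_g^d$ be the classifying space of oriented bundles of closed surfaces of genus $g$, equipped with a complex line bundle of fiberwise degree $d$. Let $x$ be the first Chern class of the line bundle and $e$ the vertical Euler class. Ebert and Randal-Williams \cite{ERW} proved that, for $g\geq6$, the group $H^2(\mathcal{S}_g^d;\ZZ)$ is free abelian and is generated by the Hodge class, $\pi_!(xe)$, and $\frac12\pi_!(xe-x^2)$. The order of $D$ found below is their computation for the universal Picard variety. What is added here is the passage to the discrete group.

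\begin{proof}[Proof of Theorem \ref{thm:surface}]
Let $\Aut(P)$ be the group of automorphisms of the circle bundle $P$ which cover orientation-preserving diffeomorphisms. The connections on $P$ with positive curvature form a convex set. Along a segment $\theta_t$ in this set, the horizontal vector field $v_t$ with $i_{v_t}d\theta_t=-\dot\theta_t$ generates automorphisms which pull $\theta_t$ back to $\theta_0$. This gives a continuous section of the orbit map of $\Aut(P)$ at $\theta$, whose stabilizer is $Q$. Hence $BQ\simeq B\Aut(P)\simeq\mathcal{S}_g^d$.

Up to sign, $D$ is the transgression of a generator $u\in H^2(BS^1;\ZZ)$ in the fibration $BS^1\to BQ\to B\Symp(X,P)$ (see \cite{CCM}). So its order is the index of the image of $H^2(BQ;\ZZ)$ in $H^2(BS^1;\ZZ)$. Over $BS^1$, the surface bundle is trivial, with $x=d\gamma\pm u$ and $e=(2-2g)\gamma$, where $\gamma$ is the positive generator of $H^2(X;\ZZ)$. The three generators thus restrict to $0$, $\pm(2-2g)u$, and $\pm(1-g-d)u$. Therefore $D$ has order $\gcd(2g-2,d+g-1)$, and so does $[c]$ by Theorem \ref{thm:main} (2).
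\end{proof}

\begin{remark}\label{rem:finite}
Take a prime $p\geq7$, and let $g=p+1$ and $d=p$. Then $2[c]$ has order $p$, but it vanishes on every compact Lie subgroup. Indeed, such a subgroup is finite. An effective action of $(\ZZ/p)^2$ with quotient of genus $h$ and $r$ branch points would give $2=p(2h-2)+r(p-1)$ by the Riemann-Hurwitz formula, and this has no solution. So the Sylow $p$-subgroups are cyclic, and their third integral cohomology is zero.
\end{remark}

\begin{remark}\label{rem:open}
Let $X$ be the open cylinder $\RR/\ZZ\times\RR$ with coordinates $(x,y)$. Take $\Lambda=\ZZ$, $P=X\times\RR/\ZZ$, and $\theta=dz+y\,dx$. The maps
\[
 (x,y,z)\mapsto(x+s,y,z),\qquad(x,y,z)\mapsto(x,y+k,z-kx)
\]
preserve $\theta$ for $s\in\RR/\ZZ$ and $k\in\ZZ$. So $\Symp(X,P)$ contains $\RR/\ZZ\times\ZZ$, and for transition functions $(s_{ij},k_{ij})$ in this subgroup, the cocycle (\ref{eq:cech}) is $\epsilon_{ijl}=-k_{ij}s_{jl}$. Take the product of the Hopf bundle over $S^2$ and the universal cover of $S^1$. The Dixmier-Douady class of the associated fibration is, up to sign, the cup product of the generators of $H^2(S^2;\ZZ)$ and $H^1(S^1;\ZZ)$, so it has infinite order. On the other hand, $c=\delta a$ over $\RR$, so the Dixmier-Douady class of a flat fibration over a finite complex has finite order. Thus Theorem \ref{thm:main} (3) fails without closedness.
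\end{remark}

\begin{thebibliography}{CCM98}

\bibitem[Ban78]{Ban} A. Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. \textbf{53} (1978), 174--227.

\bibitem[BK72]{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[CCM98]{CCM} A. L. Carey, D. Crowley, and M. K. Murray, \emph{Principal bundles and the Dixmier Douady class}, Comm. Math. Phys. \textbf{193} (1998), 171--196.

\bibitem[Dre67]{Dre} A. Dress, \emph{Zur Spectralsequenz von Faserungen}, Invent. Math. \textbf{3} (1967), 172--178.

\bibitem[ERW12]{ERW} J. Ebert and O. Randal-Williams, \emph{Stable cohomology of the universal Picard varieties and the extended mapping class group}, Doc. Math. \textbf{17} (2012), 417--450.

\bibitem[GLS96]{GLS} V. Guillemin, E. Lerman, and S. Sternberg, \emph{Symplectic fibrations and multiplicity diagrams}, Cambridge Univ. Press, 1996.

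\bibitem[ILM06]{ILM} R. S. Ismagilov, M. Losik, and P. W. Michor, \emph{A 2-cocycle on a symplectomorphism group}, Mosc. Math. J. \textbf{6} (2006), 307--315.

\bibitem[JMO92]{JMO} S. Jackowski, J. McClure, and B. Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions, I, II}, Ann. of Math. \textbf{135} (1992), 183--270.

\bibitem[Kos70]{Kos} B. Kostant, \emph{Quantization and unitary representations}, Lecture Notes in Math. 170, Springer, 1970, 87--208.

\bibitem[Kup17]{Kup} A. Kupers, \emph{Three applications of delooping to h-principles}, arXiv:1701.06788.

\bibitem[Mar20a]{Mar} S. Maruyama, \emph{The Dixmier-Douady class, the action homomorphism, and group cocycles on the symplectomorphism group}, arXiv:2009.01022.

\bibitem[Mar20b]{Mar2} S. Maruyama, \emph{Group cocycles on the volume-preserving diffeomorphism group}, arXiv:2012.03701.

\bibitem[McD82]{McD} D. McDuff, \emph{Local homology of groups of volume preserving diffeomorphisms, I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 609--648.

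\bibitem[Mil83]{Mil} J. Milnor, \emph{On the homology of Lie groups made discrete}, Comment. Math. Helv. \textbf{58} (1983), 72--85.

\bibitem[MW09]{MW} C. M\"uller and C. Wockel, \emph{Equivalences of smooth and continuous principal bundles with infinite-dimensional structure group}, Adv. Geom. \textbf{9} (2009), 605--626.

\bibitem[Nar15]{Nar1} S. Nariman, \emph{Stable homology of surface diffeomorphism groups made discrete}, arXiv:1506.00033.

\bibitem[Nar22]{Nar2} S. Nariman, \emph{On flat manifold bundles and the connectivity of Haefliger's classifying spaces}, arXiv:2202.00052.

\bibitem[Pol97]{Pol} L. Polterovich, \emph{Hamiltonian loops and Arnold's principle}, Topics in singularity theory, Amer. Math. Soc. Transl. Ser. 2, vol. 180, 1997, 181--187.

\bibitem[SS15]{SS} Y. Savelyev and E. Shelukhin, \emph{K-theoretic invariants of Hamiltonian fibrations}, arXiv:1508.06793.

\bibitem[Seg78]{Seg} G. Segal, \emph{Classifying spaces related to foliations}, Topology \textbf{17} (1978), 367--382.

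\bibitem[Thu74]{Thu} W. Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

\bibitem[Wei89]{Wei} A. Weinstein, \emph{Cohomology of symplectomorphism groups and critical values of Hamiltonians}, Math. Z. \textbf{201} (1989), 75--82.

\bibitem[Wei05]{Weiss} M. Weiss, \emph{What does the classifying space of a category classify?}, Homology Homotopy Appl. \textbf{7} (2005), 185--195.

\end{thebibliography}
\end{document}
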